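# Traces of singular moduli: explicit error bounds and a power saving beyond the exponent 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** A twisted trace of singular moduli is approximated by an exponential sum over the CM points of height greater than $Y$. The best known error bounds decay like $Y^{1/3-\varepsilon}$. We prove the exponent $17/50$, uniformly in the discriminant and the order of the pole. As a consequence, the exponent $1/6$ for sums of weight $1/2$ Kloosterman sums with arguments of opposite sign drops to $4/25$. We also prove a bound with numerical constants that improves the explicit estimate of González and Sun for all admissible parameters.

## 1. Introduction

Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, with standard fundamental domain $\mathcal F$, and let $e(x)=e^{2\pi ix}$. For $m\ge1$ let $j_m=q^{-m}+O(q)\in\mathbb C[j]$. Let $D=dd'<0$, where $d$ is a fundamental discriminant (possibly $1$) and $d'$ is a discriminant.

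Write $\mathcal Q_D$ for the set of positive definite integral forms $Q=[a,b,c]$ of discriminant $D$. Put $z_Q=x_Q+iy_Q=(-b+i\sqrt{|D|})/2a$. Let $\omega_Q$ be the order of the stabilizer of $Q$ in $\Gamma$, and let $\chi_d$ be the genus character. For $\Gamma$-invariant $f$ define
$$\operatorname{Tr}f=\sum_{Q\in\Gamma\backslash\mathcal Q_D}\frac{\chi_d(Q)}{\omega_Q}f(z_Q),\qquad H=\sum_{Q\in\Gamma\backslash\mathcal Q_D}\frac1{\omega_Q}\ll|D|^{1/2+\varepsilon}.$$
We study the error term
$$E(Y)=\operatorname{Tr}j_m+24\sigma_1(m)\operatorname{Tr}1-\sum_{\substack{-1/2\le x_Q<1/2\\ y_Q>Y}}\chi_d(Q)\big(e(-mz_Q)-e(-m\bar z_Q)\big).$$
The papers [AD1] and [GS] write $\delta_dh(D)$ for $\operatorname{Tr}1$. That term arises as the trace of a constant function and must be read this way; for example, it does not vanish when $d=D$.

Define
$$T_m(d,d';c)=\sum_{\substack{b\bmod c\\ b^2\equiv D\ (c)}}\chi_d\Big(\Big[\frac c4,b,\frac{b^2-D}c\Big]\Big)e\Big(\frac{2mb}c\Big).$$
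The exact formula of [AD1, §3] says that $E(Y)$ is the tail of a convergent series:
$$E(Y)=\sum_{4\mid c\,\ge\,2\sqrt{|D|}/Y}T_m(d,d';c)\sinh\Big(\frac{4\pi m\sqrt{|D|}}c\Big).\tag{1.1}$$
In particular $E(Y)\to0$ as $Y\to0$.

### Previous results

Andersen and Duke [AD1, Theorem 2.2] proved, for $Y\ll1/m$,
$$E(Y)\ll m\Big(|D|^{1/3}Y^{1/3}+m^{(1+\vartheta)/3}|D|^{17/36}Y^{1/2}\Big)(m|D|/Y)^\varepsilon.\tag{1.2}$$
Here $\vartheta\le7/64$ is an exponent toward the Ramanujan conjecture.

González and Sun [GS, Theorem 1.2] proved an explicit bound. For $Y\le1/(2\pi m)$ and $0<\delta\le1/4$,
$$|E(Y)|\le C\,|D|^{\frac{13}{12}+\frac\delta2}m^{3/2}\tau(|D|)\tau(m)\,Y^{\frac13-\delta}\,\zeta^2(1+\delta)\,\ell(\delta)\,|\log\delta|\log\frac{2\sqrt{|D|}}Y.\tag{1.3}$$
Here $\tau(n)\le\ell(\delta)n^\delta$ for all $n$, and $C=106954$ if $d<0$, while $C=24957m$ if $d>0$.

To my knowledge these are the best known bounds. The exponent $1/3$ corresponds to Kuznetsov's exponent $1/6$ for sums of Kloosterman sums [K]. It also corresponds to the exponent $2/3$ of Bykovskii [B] and Hejhal [He] for Weyl sums over roots of quadratic congruences, which improved Hooley's $3/4$ [Ho].

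### New results

**Theorem 1.** For all $D,d,m$ as above and $0<Y\le1/m$,
$$E(Y)\ll_\varepsilon m\Big(\min\big\{|D|^{7/20}Y^{17/50},\,|D|^{1/3}Y^{1/3}\big\}+m^{1/4}|D|^{1/2}Y^{1/2}\Big)(m|D|/Y)^\varepsilon.$$

The first entry of the minimum is the smaller one when $Y<|D|^{-5/2}$. Theorem 1 shows that $E(m^{-A}|D|^{-B})\to0$ as $m|D|\to\infty$ whenever $A>50/17$ and $B>35/34$. It also recovers the range $A>3$, $B>1$ of [AD1, Corollary 2.3].

I have not computed the implied constant in Theorem 1. The next result has numerical constants.

**Theorem 2.** For all $D,d,m$ as above and $0<Y\le1/(2\pi m)$,
$$|E(Y)|\le1125\,mH^{2/3}Y^{1/3}+2000\,(10+\log m)\,m^{3/2}\,(H|D|Y)^{1/2}.$$

We show in §4 that $H\le|D|/3$. So this bound is at most $4300(3+\log m)m^{3/2}|D|Y^{1/3}$. Since $\zeta^2(1+\delta)|\log\delta|>29$, the right side of (1.3) is at least $1.4\cdot10^6(3+\log m)m^{3/2}|D|Y^{1/3}$. Thus Theorem 2 improves (1.3) by a factor of more than $300$ for every admissible choice of parameters. It also removes the loss $Y^{-\delta}$, and lowers the exponent of $|D|$ in the $Y^{1/3}$ term from $13/12$ to $1/3+\varepsilon$.

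Substitution in Theorem 2 gives
$$|E(Y)|<\tfrac14\qquad\text{whenever}\qquad Y\le\frac{10^{-9}}{(10+\log m)^2\,m^3\,H|D|}.$$
For $d=1$ the trace is an integer, so it is then determined by rounding. The corresponding condition in [GS] is $Y<10^{-100}|D|^{-11}m^{-13}$ for $d<0$, with $m^{-21}$ in place of $m^{-13}$ for $d>0$.

For fundamental $D$ we also improve the exponent $17/36$.

**Theorem 3.** Let $D$ be fundamental and $0<Y\le1/m$. Then Theorem 1 holds with $|D|^{11/24}$ in place of $|D|^{1/2}$. Moreover,
$$E(Y)\ll_\varepsilon m\Big(|D|^{4/9}Y^{1/3}+m^{1/4}|D|^{5/12}Y^{1/2}\Big)(m|D|/Y)^\varepsilon.$$

Finally, let $S^+_{1/2}$ be the plus-space Kloosterman sum of [AD1, §4] and [GS, §2].

**Corollary 4.** For fixed $D,d,m$, and for fixed discriminants $n_1,n_2$ of opposite sign,
$$\sum_{4\mid c\le x}T_m(d,d';c)\ll x^{33/50+\varepsilon},\qquad \sum_{4\mid c\le x}\frac{S^+_{1/2}(n_1,n_2,c)}c\ll x^{4/25+\varepsilon}.$$

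The previous exponents were $2/3$ and $1/6$. The conjectured exponents $1/2$ and $0$ remain open.

### The method

The exponent $1/3$ comes from smoothing the cutoff, estimating the smoothed sum spectrally, and bounding the smoothing error trivially. We find cancellation in the smoothing error.

That error is a sum over lattice points $v$ in a thin annulus. Along a lattice line with direction $w$, it becomes an incomplete Kloosterman sum of modulus $\det(w,v)$, as in Hooley's work [Ho]. These sums are too short for completion. Heath-Brown's $q$-analogue of van der Corput's method [HB] does apply, but only when the modulus factors suitably.

The new point is that each $v$ lies on many nearly tangent lines, so we can choose among many moduli. A variance argument in the style of Turán shows that the lines with suitable modulus cover the annulus almost uniformly.

Throughout, $\varepsilon>0$ may change from line to line. Implied constants depend only on $\varepsilon$ unless stated otherwise.

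## 2. Cancellation in thin annuli

Fix $z=x+iy\in\mathcal F$ and put $\Lambda=y^{-1/2}(\mathbb Zz+\mathbb Z)\subset\mathbb C$. This lattice has covolume $1$, and its shortest nonzero vector has length $y^{-1/2}$. Write $[v,w]=\operatorname{Im}(\bar vw)$.

For primitive $v\in\Lambda$, choose $v^*\in\Lambda$ with $[v,v^*]=1$ and set
$$F(v)=e\big(-m\operatorname{Re}(v^*/v)\big).$$
This does not depend on the choice of $v^*$. Put $F(v)=0$ for imprimitive $v$. The primitive pairs $\pm v$ correspond to the cosets $\gamma\in\Gamma_\infty\backslash\Gamma$, with
$$\operatorname{Im}\gamma z=|v|^{-2},\qquad e(-m\operatorname{Re}\gamma z)=F(v).\tag{2.1}$$

**Proposition 5.** Suppose that $1\le m\le R^2$, $1\le T\le R^{4/5}$ and $y^2R^{2/5}\le T^{3/2}$. Then, for $R\le R'\le R(1+1/T)$,
$$\sum_{v\in\Lambda,\ R\le|v|<R'}F(v)\ll R^{9/5+\varepsilon}T^{-3/4}.$$

The trivial bound is $R^2/T$. We first need the $q$-van der Corput estimate for moduli that need not be squarefree. Let $s(k)$ be the largest integer whose square divides $k$.

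**Lemma 6.** Let $2\le P\le N\le P^2$ and $P^3/2\le k\le3P^3$. Suppose that $k$ has a prime factor $p\in(P,2P]$. For every interval $I$ of length at most $2N$,
$$S:=\sum_{n\in I,\ (n,k)=1}e(-m\bar n/k)\ll P^\varepsilon(NP)^{1/2}\big((m,k)+s(k)\big).$$

*Proof.* If $p^2\mid k$, then $s(k)>P$ and the bound is trivial. Otherwise write $k=pr$, with $p\nmid r$ and $r\asymp P^2$. The summand is a bounded $p$-periodic function times
$$f(n)=\mathbf 1_{(n,r)=1}\,e(-m\overline{pn}/r).$$
Let $L=\lceil N/P\rceil$. Average over the shifts $n\mapsto n+ph$ with $1\le h\le L$ and apply Cauchy's inequality. This gives
$$|S|^2\ll\frac{N^2}L+\frac NL\sum_{1\le h<L}\Big|\sum_{n\in I_h}f(n+ph)\overline{f(n)}\Big|,$$
where the $I_h$ are intervals of length at most $2N\ll r$. By completion, the inner sum is
$$\ll\log(2r)\max_b\Big|\sum_{n\bmod r}f(n+ph)\overline{f(n)}\,e(bn/r)\Big|.$$

Write $r=r_1r_2$, where $r_1$ is the product of the primes $q\,\|\,r$ with $q\nmid mh$. Then $r_2\le(h,k)(m,k)s(k)^3$. Factor the complete sum by the Chinese remainder theorem. Modulo $q\mid r_1$, the phase has the form
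$$c_1\big(\overline{n+ph}-\bar n\big)+c_2n,\qquad q\nmid c_1ph.$$
It has two distinct simple finite poles, so Weil's bound for rational functions gives $O(\sqrt q)$. Bound the factor modulo $r_2$ trivially. The complete sum is then $\ll P^\varepsilon r^{1/2}r_2^{1/2}$.

Since $\sum_{h\le L}(h,k)^{1/2}\le L\tau(k)$, we obtain
$$|S|^2\ll P^\varepsilon NP\big((m,k)s(k)^3\big)^{1/2}.$$
The lemma follows because $(m,k)^{1/4}s(k)^{3/4}\le(m,k)+s(k)$. ∎

We also use a standard lattice point estimate. Let $\Lambda'$ be a plane lattice with covolume $\Delta$ and first minimum $\lambda$, and let $\Omega$ be a rectangle. Then
$$\#(\Lambda'\cap\Omega)=\operatorname{area}(\Omega)/\Delta+O\big(1+\operatorname{perimeter}(\Omega)/\lambda\big).\tag{2.2}$$

*Proof of Proposition 5.* Put
$$\theta=T^{-1/2},\quad W=R^{1/5},\quad P=W^2,\quad J=P\theta,\quad N=PJ,\quad M=PJ^2.$$
Then
$$RW=P^3,\qquad N=R\theta/W,\qquad M=RW\theta^2,\qquad MN=R^2\theta^3.$$
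The hypotheses give $J\ge1$ and $y\theta\le J^{-1/2}$. Hence $y^{1/2}\le\theta^{-1/2}\le R\theta^2$. The bound to be proved is $R^\varepsilon\theta^{-1}MNJ^{-1/2}$.

**Step 1: sectors.** Cut the annulus into $\lceil2\pi/\theta\rceil$ congruent sectors. Consider a sector $\Sigma$ with central direction $\zeta$, where $|\zeta|=1$, and use coordinates $v=(v_1+iv_2)\zeta$. Then $\Sigma$ lies in the rectangle
$$B=\{|v_1-R|\le R\theta^2,\ |v_2|\le R\theta\}.$$
By (2.2),
$$\#(\Lambda\cap B)\ll MN.\tag{2.3}$$
This proves the proposition when $J$ is bounded. We may therefore assume that $J$ is large. Then $\theta\le1/4$, because $y\ge\sqrt3/2$.

**Step 2: most sectors have many tangent directions.** Put $V=WJ^{-3/4}$, so that $V^2=\theta^{-1}J^{-1/2}\ge y$. Call $\Sigma$ *bad* if some primitive $u\in\Lambda$ satisfies $|u_1|\le V\theta$ and $|u_2|\le V$.

Such a $u$ has $|u|\le2V$. For a given $u$, the condition $|u_1|\le V\theta$ confines $\zeta$ to two arcs of length $O(V\theta/|u|)$. So $u$ makes $O(V/|u|)$ sectors bad.

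Non-parallel vectors $u,u'\in\Lambda$ satisfy $|[u,u']|\ge1$. Hence at most two primitive vectors have length less than $1$. For $X\ge1$, the directions of the primitive vectors of length at most $X$ are $X^{-2}$-separated, so there are $O(X^2)$ of them. The number of bad sectors is therefore
$$\ll\sum_{u\text{ primitive},\ |u|\le2V}\frac V{|u|}\ll Vy^{1/2}+V^2\ll\theta^{-1}J^{-1/2}.$$
By (2.3), their contribution is acceptable. It remains to prove, for a sector that is not bad, that
$$\sum_{v\in\Lambda\cap\Sigma}F(v)\ll R^\varepsilon MNJ^{-1/2}.\tag{2.4}$$

Let $\mathcal W$ be the set of primitive $w\in\Lambda$ with $|w_1|\le W\theta$ and $W\le-w_2\le2W$. The map $u\mapsto(u_1/(W\theta),u_2/W)$ sends $\Lambda$ to a lattice of covolume $1/J$ and first minimum at least $J^{-3/4}$. Möbius inversion and (2.2) give
$$|\mathcal W|=\sum_{g\le3J^{3/4}}\mu(g)\Big(\frac{2J}{g^2}+O\Big(\frac{J^{3/4}}g\Big)\Big)\asymp J.$$
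Distinct $w,w'\in\mathcal W$ are not parallel, and so
$$1\le|[w,w']|\le4W^2\theta\le P.\tag{2.5}$$

Given $w\in\mathcal W$, write $v\in\Lambda$ as $v=nw+kw^*$. Then $k=[w,v]=w_1v_2-w_2v_1$. For $v\in B$ we have $\big|k-|w_2|R\big|\le3M$. So $k$ lies in an interval $\mathcal K_w\subset[P^3/2,3P^3]$ of length $6M$. For fixed $k$, the condition $v\in B$ restricts $n$ to an interval of length at most $2N$.

**Step 3: lines with suitable modulus cover the sector evenly.** With $p$ running over the primes in $(P,2P]$, put
$$\alpha(k)=\sum_p\mathbf 1_{p\mid k},\qquad\alpha_0=\sum_p\frac1p\asymp\frac1{\log P},\qquad\beta(k)=\alpha(k)-\alpha_0.$$
Both $\alpha$ and $\beta$ are $O(1)$ on $[1,3P^3]$.

Let $w\ne w'$ be in $\mathcal W$, and fix $k=[w,v]$. As $n$ varies, $[w',v]$ runs through an arithmetic progression with difference $[w',w]$. By (2.5), this difference is coprime to every $p$. So the sum of $\mathbf 1_{p\mid[w',v]}-1/p$ over any interval of $n$ is $O(1)$. Summing over $p$ and $k$ gives
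$$\sum_{v\in\Lambda\cap B}\beta([w,v])\,\beta([w',v])\ll MP.$$
Using (2.3) for the terms $w=w'$, and recalling that $N=PJ$, we find
$$\sum_{v\in\Lambda\cap B}\Big(\sum_{w\in\mathcal W}\beta([w,v])\Big)^2\ll JMN+J^2MP\ll JMN.$$
Since $\alpha_0=\alpha-\beta$, Cauchy's inequality and (2.3) now give
$$\alpha_0|\mathcal W|\sum_{v\in\Lambda\cap\Sigma}F(v)=\sum_{w\in\mathcal W}\sum_{k\in\mathcal K_w}\alpha(k)\sum_{n:\ nw+kw^*\in\Sigma}F(nw+kw^*)+O(J^{1/2}MN).\tag{2.6}$$

**Step 4: the sums along lines.** The vector $v=nw+kw^*$ is primitive exactly when $(n,k)=1$. In that case $v^*=n'w+k'w^*$ with $nk'-kn'=1$. Thus $kv^*-k'v=-w$, and
$$F(v)=e\Big(-\frac{m\bar n}k\Big)\,e\Big(m\operatorname{Re}\frac w{kv}\Big).$$
A line meets $\Sigma$ in at most two segments. On each of them, the last factor has total variation
$$\ll\frac{mNW^2}{P^3R^2}\le\frac{NW^2}{P^3}=\theta\le1.$$
Put $Z=J^{1/2}$, so that $(NP)^{1/2}=N/Z$. Suppose that $\alpha(k)\ne0$. By partial summation, Lemma 6 and the trivial bound, the sum over $n$ in (2.6) is
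$$\ll R^\varepsilon\,\frac NZ\,\min\{Z,\ (m,k)+s(k)\}.$$

We now sum over $k\in\mathcal K_w$. First,
$$\sum_k\min\{Z,(m,k)\}\ll\sum_{g\mid m}\min\{Z,g\}\Big(\frac Mg+1\Big)\le\tau(m)(M+Z).$$
Next,
$$\sum_{k:\ s(k)\le P}\min\{Z,s(k)\}\ll\sum_{s\le P}\min\{Z,s\}\Big(\frac M{s^2}+1\Big)\ll M\log P+ZP.$$
If $s(k)>P$, then $k=s^2t$ with $t\le3P$. For each $t$, the integer $s$ lies in an interval of length $O(M/\sqrt{P^3t})$. So there are $O(P+M/P)$ such $k$, and each contributes at most $Z$.

Since $Z\le P$, $ZP\le M$ and $m\le R^2$, the three contributions total $O(R^\varepsilon M)$. The right side of (2.6) is therefore $O(R^\varepsilon J^{1/2}MN)$. Dividing by $\alpha_0|\mathcal W|\asymp J/\log P$ proves (2.4). ∎

## 3. The smoothed error term

For $T\ge1$ put
$$E^*(Y)=T\int_0^{1/T}E(Ye^{-\eta})\,d\eta.$$
We estimate this with the weight $0$ spectral theory of $\Gamma$, for which see [I].

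The notation $\int\cdots d\psi$ means the sum over an orthonormal basis of real Hecke–Maass cusp forms, plus $\frac1{4\pi}\int_{\mathbb R}\cdots dt$ over the Eisenstein series at $\frac12+it$. Let $\frac14+t^2$ be the eigenvalue of $\psi$, with $t\ge0$. All cusp forms for $\Gamma$ have $t>1/2$. Write the $m$-th Fourier coefficient of $\psi$ as $\rho_\psi\sqrt y\,K_{it}(2\pi my)$. The $(-m)$-th coefficient has the same modulus. Define
$$A(t)=\Big(\frac\pi{t\sinh\pi t}\Big)^{1/2},\qquad\mathcal A(U)=\int_{t\le U}A(t)^2|\rho_\psi|^2\,d\psi,\qquad\mathcal B(U)=\int_{t\le U}|\operatorname{Tr}\psi|^2\,d\psi.$$

The first lemma is an explicit variant of Kuznetsov's mean value estimate [K], proved by his method.

**Lemma 7.** For $U\ge1$ we have $\mathcal A(U)\le6\pi(U+\kappa)$, where $\kappa=\kappa(m)$ satisfies $\kappa\le83m$ and $\kappa\ll m^{1/2+\varepsilon}$.

*Proof.* For real $r$, consider the Poincaré series
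$$G_r(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\operatorname{Im}\gamma z)^{3/2+ir}e(m\gamma z).$$
It is square integrable and has mean zero. Unfolding gives
$$|\langle G_r,\psi\rangle|=|\rho_\psi|\,\frac{\sqrt\pi}{4\pi m}\,\frac{|\Gamma(1+ir+it)\Gamma(1+ir-it)|}{|\Gamma(\frac32+ir)|}.$$
By Parseval's identity, $(4\pi m)^2\|G_r\|^2=\int|\rho_\psi|^2h(r,t)\,d\psi$, where
$$h(r,t)=\frac{\pi(r+t)}{\sinh\pi(r+t)}\cdot\frac{\pi(r-t)}{\sinh\pi(r-t)}\cdot\frac{\cosh\pi r}{\frac14+r^2}.$$

On the other hand, let $S(m,m;c)$ be the classical Kloosterman sum. Unfolding against the Fourier expansion of $G_r$ gives
$$\|G_r\|^2=\frac1{(4\pi m)^2}+\sum_{c\ge1}S(m,m;c)\int_{\mathbb H}\frac y{|cz|^{3+2ir}}\,e\Big(-\frac m{c^2z}-m\bar z\Big)dx\,dy.$$
Substitute $z=e^{\nu+i\varphi}/c$ and put $x_c=4\pi m/c$. We obtain
$$\int|\rho_\psi|^2h(r,t)\,d\psi=1+\sum_{c\ge1}\frac{S(m,m;c)}c\int_{\mathbb R}x_c^2\,g(x_c\cosh\nu)\,e^{-2ir\nu}d\nu,\tag{3.1}$$
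where $g(x)=\int_0^\pi\sin\varphi\,\exp(-ixe^{-i\varphi})\,d\varphi$. We have
$$|g(x)|\le\int_0^\pi\sin\varphi\;e^{-x\sin\varphi}d\varphi\le\min\Big\{2,\frac{\pi^2}{2x^2}\Big\}.$$
Hence the right side of (3.1) converges absolutely, and $x_c^2|g(x_c\cosh\nu)|\le\frac{\pi^2}2\min\{1,(8m/c)^2\}$.

Integrate (3.1) over $r\in\mathbb R$ against $(1+r^2/U^2)^{-1}$. Since $\int e^{-2ir\nu}(1+r^2/U^2)^{-1}dr=\pi Ue^{-2U|\nu|}$, the result is at most $\pi(U+\kappa_0)$, where
$$\kappa_0=\frac{\pi^2}2\sum_{c\ge1}\frac{|S(m,m;c)|}c\min\{1,(8m/c)^2\}.$$
The trivial bound $|S(m,m;c)|\le c$ gives $\kappa_0\le8\pi^2m<79m$. Weil's bound gives $\kappa_0\ll m^{1/2+\varepsilon}$.

The function $h$ is positive and even in $r$. For $t\ge\frac12$ and $t-\frac12\le r\le t$,
$$\frac{h(r,t)}{A(t)^2}=\frac{t(r+t)}{\frac14+r^2}\cdot\frac{\sinh\pi t\cosh\pi r}{\sinh\pi(r+t)}\cdot\frac{\pi(t-r)}{\sinh\pi(t-r)}\ge1\cdot\frac12\cdot\frac23.$$
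The weight $(1+r^2/U^2)^{-1}$ is at least $\frac12$ for $|r|\le U$. So the range $\frac12\le t\le U$ contributes at most $6\pi(U+\kappa_0)$ to $\mathcal A(U)$.

For $t<\frac12$ only Eisenstein series occur, and $|\rho_\psi|^2\le4\tau(m)^2\cosh(\pi t)/|\zeta(1+2it)|^2$. Euler summation gives $|\zeta(s)-\frac1{s-1}-\frac12|\le|s|/2$ on the line $\operatorname{Re}s=1$. Hence $|\zeta(1+2it)|\ge1/(5t)$ for $0<t\le\frac12$. This range therefore contributes at most
$$25\,\tau(m)^2\int_{-1/2}^{1/2}t\coth(\pi t)\,dt\le14\,\tau(m)^2.$$
Take $\kappa=\kappa_0+\tau(m)^2$ and use $\tau(m)^2\le4m$. ∎

**Lemma 8.** For $U\ge1$:

(a) $\mathcal B(U)\le2H(U^2+|D|)$.

(b) $\mathcal B(U)\ll HU^2+|D|^{1+\varepsilon}$.

(c) If $D$ is fundamental, then $\mathcal B(U)\ll|D|^{5/6+\varepsilon}U^{2+\varepsilon}$.

*Proof.* Let $0<\delta\le1/U$. A hyperbolic disc of radius $\delta$ has area $V_\delta\ge\pi\delta^2$. Put
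$$f(z)=\sum_{Q\in\mathcal Q_D}\chi_d(Q)\,\mathbf 1_{\operatorname{dist}(z,z_Q)<\delta}.$$
By unfolding and the mean value property of eigenfunctions,
$$\langle\psi,f\rangle=\operatorname{Tr}\psi\cdot\int_{\operatorname{dist}(z,i)<\delta}y^{1/2+it}\,\frac{dx\,dy}{y^2}.$$
On this disc $|\log y|\le\delta$. So for $t\le U$ the integral has real part at least $e^{-\delta/2}\cos(1)\,V_\delta$. Unfolding also gives $\|f\|^2\le V_\delta\,\mathcal N$, where
$$\mathcal N=\sum_{Q\in\Gamma\backslash\mathcal Q_D}\omega_Q^{-1}\,\#\{Q'\in\mathcal Q_D:\operatorname{dist}(z_Q,z_{Q'})<2\delta\}.$$
Bessel's inequality yields
$$\mathcal B(U)\le\frac{e^\delta\,\mathcal N}{\pi\delta^2\cos^2(1)}.\tag{3.2}$$

The distance formula reads $\cosh\operatorname{dist}(z_Q,z_{Q'})=(2ac'+2a'c-bb')/|D|$. It follows that
$$n:=|D|\sinh^2\big(\tfrac12\operatorname{dist}(z_Q,z_{Q'})\big)=\tfrac14\operatorname{disc}(Q-Q').$$
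Since $b\equiv b'\pmod2$, the number $n$ is an integer. It is positive when $Q\ne Q'$.

(a) Take $\delta=(U^2+|D|)^{-1/2}\le\frac12$. Then $\sinh^2\delta\le\delta^2/(1-\delta^2)\le1/|D|$. So only $Q'=Q$ is counted, and $\mathcal N=H$. Now use (3.2) and $e^{1/2}/(\pi\cos^21)<2$.

(b) Take $\delta=1/U$. We use Linnik's basic lemma in the form of [ELMV, Proposition 3.4]. Fix a nondegenerate integral ternary form. The number of embeddings into it of a nondegenerate integral binary form $[a_1,a_2,a_3]$, modulo the integral special orthogonal group, is $\ll g\max_i|a_i|^\varepsilon$. Here $g^2$ is the largest square dividing $\gcd(a_1,a_2,a_3)$.

A pair $(Q,Q')$ with a given $n\ge1$ embeds $[D,2D-4n,D]$ in the ternary form $b^2-4ac$. The group $\Gamma$ has finite index in the integral special orthogonal group of this form. Hence
$$\mathcal N-H\ll|D|^\varepsilon\sum_{1\le n\le2|D|/U^2}(D,4n)^{1/2}\ll|D|^{1+\varepsilon}U^{-2},$$
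and (b) follows from (3.2).

(c) We follow Young [Y, proof of Theorem 2.1]. Let $L_d(\psi)\ge0$ denote $L(\frac12,\psi\times(\frac d\cdot))$ for a cusp form, and $|L(\frac12+it,(\frac d\cdot))|^2$ for an Eisenstein series. The Waldspurger–Zhang formula [Z] and its classical Eisenstein analogue give
$$|\operatorname{Tr}\psi|^2\ll|D|^{1/2}(1+t)^\varepsilon L_d(\psi)L_{d'}(\psi).$$
Here we used the standard lower bound $(1+t)^{-\varepsilon}$ for $L(1,\operatorname{sym}^2\psi)$ and $|\zeta(1+2it)|$.

The cubic moment bound of Conrey–Iwaniec and Young [Y, Theorem 1.1], extended to even discriminants in [AD2, Appendix A], gives
$$\int_{t\le U}L_d(\psi)^3\,d\psi\ll(|d|U^2)^{1+\varepsilon}.$$
The same holds for $d'$. Hölder's inequality with exponents $(3,3,3)$ and Weyl's law prove (c). ∎

**Proposition 9.** Put $\xi=2\pi mY$. Then
$$|E^*(Y)|\le\frac{4\sinh(\xi)I_0(\xi)}{\sqrt Y}\sum_{U=1,2,4,\dots}\min\Big\{1,\frac{4T}U\Big\}\frac{\sqrt{\mathcal A(U)\mathcal B(U)}}U.$$

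*Proof.* Define
$$\phi_Y(y)=2\sinh(2\pi my)\cdot T\!\int_0^{1/T}\!\mathbf 1_{y\le Ye^{-\eta}}\,d\eta,\qquad\tilde\phi_Y(t)=\int_0^\infty\phi_Y(y)K_{it}(2\pi my)\frac{dy}{y^{3/2}}.$$
We have
$$K_{it}(x)=-\frac\pi{\sinh\pi t}\operatorname{Im}\sum_{k\ge0}\frac{(x/2)^{2k+it}}{k!\,\Gamma(k+1+it)},\qquad\frac\pi{\sinh(\pi t)\,|\Gamma(k+1+it)|}\le\frac{A(t)}{k!}.$$
Expand $\sinh$ in its power series as well. For each $n\ge1$,
$$\Big|T\int_0^{1/T}\!\!\int_0^{Ye^{-\eta}}y^{n-3/2+it}\,dy\,d\eta\Big|\le Y^{n-1/2}\,b(t),\qquad b(t):=\frac{\min\{1,2T/t\}}{|\frac12+it|}.$$
Integrating term by term, we get
$$|\tilde\phi_Y(t)|\le2\sinh(\xi)I_0(\xi)\,Y^{-1/2}A(t)\,b(t).\tag{3.3}$$

Split the spectrum into the range $t\le1$ (for $U=1$) and the ranges $U/2<t\le U$ (for $U=2,4,\dots$). On each range, $b(t)\le\frac2U\min\{1,4T/U\}$.

For $0<Y'<Y$, let
$$\Phi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\phi_Y-\phi_{Y'})(\operatorname{Im}\gamma z)\,e(-m\operatorname{Re}\gamma z).$$
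This function is continuous, has compact support modulo $\Gamma$, and has mean zero. It satisfies
$$\operatorname{Tr}\Phi=E^*(Y)-E^*(Y'),\qquad|\langle\Phi,\psi\rangle|=|\rho_\psi|\,|\tilde\phi_Y(t)-\tilde\phi_{Y'}(t)|.$$
By [I, Proposition 7.2], $\int_{t\le U}|\psi(z)|^2d\psi\ll U^2$ locally uniformly in $z$. Together with (3.3) and Lemma 7, this shows that the spectral expansion of $\Phi$ converges absolutely and locally uniformly. It therefore holds pointwise.

Apply $\operatorname{Tr}$ to the expansion, and use (3.3) and Cauchy's inequality on each range. The resulting series in $U$ converges by Lemmas 7 and 8. Finally let $Y'\to0$. The contribution of $\tilde\phi_{Y'}$ tends to $0$ by (3.3), and $E^*(Y')\to0$ by (1.1). ∎

## 4. Proofs of the main results

Choose class representatives with $z_Q\in\mathcal F$. Let $\Lambda_Q$ and $F_Q$ be the lattice and function attached to $z_Q$ in §2. Put $R=Y^{-1/2}\ge1$. By (2.1), for $0\le\eta\le1/T$,
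$$E(Y)-E(Ye^{-\eta})=\sum_{Q\in\Gamma\backslash\mathcal Q_D}\frac{\chi_d(Q)}{\omega_Q}\sum_{\substack{v\in\Lambda_Q\\ R\le|v|<Re^{\eta/2}}}\sinh\Big(\frac{2\pi m}{|v|^2}\Big)F_Q(v).\tag{4.1}$$
Note that $e^{\eta/2}\le1+1/T$. We write $\lesssim$ for a bound that holds up to a factor $O((m|D|T/Y)^\varepsilon)$.

### Proof of Theorem 1

Here $\xi\le2\pi$. Proposition 9, Lemma 7 and Lemma 8(b) give
$$E^*(Y)\lesssim mY^{1/2}\sum_U\min\Big\{1,\frac{4T}U\Big\}\big(U^{1/2}+m^{1/4}\big)\Big(|D|^{1/4}+\frac{|D|^{1/2}}U\Big).$$
Summing over dyadic $U$, we find
$$E^*(Y)\lesssim mY^{1/2}\big(|D|^{1/4}T^{1/2}+m^{1/4}|D|^{1/2}\big).\tag{4.2}$$

*Case 1: $Y\le|D|^{-5/2}$.* This means that $|D|\le R^{4/5}$. Take
$$T=|D|^{1/5}Y^{-8/25}=|D|^{1/5}R^{16/25}.$$
Then $1\le T\le R^{4/5}$ and $m\le R^2$. Also
$$y_Q^2R^{2/5}\le|D|R^{2/5}\le|D|^{3/10}R^{24/25}=T^{3/2}.$$
So Proposition 5 applies to every $\Lambda_Q$. The weight in (4.1) is monotone in $|v|$ and is $O(mY)$. By partial summation,
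$$E(Y)-E^*(Y)\lesssim H\,mY\,R^{9/5}T^{-3/4}\lesssim m|D|^{7/20}Y^{17/50}.$$
The first term of (4.2) also equals $m|D|^{7/20}Y^{17/50}$. This proves the theorem in Case 1.

*Case 2: $Y>|D|^{-5/2}$.* The number of $b\bmod2a$ with $b^2\equiv D\pmod{4a}$ is $\ll a^\varepsilon(a,D)^{1/2}$. Put $X=\sqrt{|D|}/(2Y)$. Summing over $X\le a\le Xe^{1/T}$ shows that $E(Y)-E(Ye^{-\eta})$ involves $\lesssim X/T+|D|^{1/2}$ forms. Each contributes $O(mY)$. Hence, for any $T\ge1$ and $Y\le1/m$,
$$E(Y)-E^*(Y)\lesssim m\big(|D|^{1/2}T^{-1}+|D|^{1/2}Y\big).\tag{4.3}$$
Take $T=|D|^{1/6}Y^{-1/3}$ in (4.2) and (4.3). ∎

### Proof of Theorem 3

For fundamental $D$, the number of $b$ above is $\ll a^\varepsilon$. So the term $|D|^{1/2}Y$ in (4.3) can be replaced by $Y$.

By Lemma 8(b) and (c), up to a factor $(|D|U)^\varepsilon$,
$$\frac{\sqrt{\mathcal B(U)}}U\ll|D|^{1/4}+\min\Big\{\frac{|D|^{1/2}}U,\ |D|^{5/12}\Big\}\le|D|^{1/4}+\frac{|D|^{11/24}}{U^{1/2}}.$$
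Thus (4.2) holds with $|D|^{11/24}$ in place of $|D|^{1/2}$. The same choices of $T$ prove the first assertion.

Using Lemma 8(c) alone in Proposition 9, we obtain
$$E(Y)\lesssim mY^{1/2}|D|^{5/12}\big(T^{1/2}+m^{1/4}\big)+m|D|^{1/2}T^{-1}+mY.$$
The choice $T=|D|^{1/18}Y^{-1/3}$ proves the second assertion. ∎

### Proof of Theorem 2

*The smoothed term.* Now $\xi\le1$, so $\sinh\xi\le1.1753\,\xi$ and $\sinh(\xi)I_0(\xi)\le1.488\,\xi$. We may take $\kappa=83m$ in Lemma 7. Since $4\cdot1.488\cdot2\pi\sqrt{12\pi}<230$, Proposition 9 and Lemma 8(a) give
$$|E^*(Y)|\le230\,m\sqrt{HY}\sum_U\min\Big\{1,\frac{4T}U\Big\}\sqrt{U+\kappa}\,\Big(1+\frac{\sqrt{|D|}}U\Big).$$
Use $\sqrt{U+\kappa}\le\sqrt U+\min\{\sqrt\kappa,\ \kappa/(2\sqrt U)\}$ and sum the geometric series. The sum over $U$ is at most
$$14\sqrt T+\sqrt\kappa\,(\log_2\kappa+3)+\sqrt{|D|}\,(3.5+2\sqrt\kappa).$$
As $|D|\ge3$, we conclude that
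$$|E^*(Y)|\le230\,m\sqrt{HY}\Big(14\sqrt T+(72+7.6\log m)\sqrt{m|D|}\Big).\tag{4.4}$$

*The smoothing error.* A reduced form has $a\le\sqrt{|D|/3}$, and there are at most $a$ reduced forms with a given $a$. Hence $\sum_Qy_Q\le|D|/(2\sqrt3)$. Since $y_Q\ge\sqrt3/2$, this proves $H\le|D|/3$. By Cauchy's inequality it also gives
$$\sum_Q\omega_Q^{-1}\sqrt{y_Q}\le0.54\sqrt{H|D|}.\tag{4.5}$$

Fix $z=x+iy\in\mathcal F$ and put $R'=Re^{\eta/2}\le e^{1/2}R$. We count the primitive pairs $\pm v$ with $R\le|v|<R'$. Write $v=y^{-1/2}(kz+n)$, so that $|v|^2=k^2y+(kx+n)^2/y$. There is at most one pair with $k=0$.

For $1\le k\le R'/\sqrt y$, the integer $n$ lies in at most two intervals. Their total length is $l_{R'}(k)-l_R(k)$, where $l_R(k)=2\sqrt{y\,(R^2-k^2y)_+}$. Comparison with an integral gives
$$\tfrac\pi2R^2-2R\sqrt y\le\sum_{k\ge1}l_R(k)\le\tfrac\pi2R^2.$$
The number of pairs is therefore at most
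$$\tfrac\pi2(R'^2-R^2)+2R\sqrt y+2R'/\sqrt y+1\ \le\ \tfrac\pi2(e-1)\,\eta R^2+7R\sqrt y.$$
Each pair contributes at most $2\sinh\xi\le14.77\,mY$ to the inner sum in (4.1). Sum over $Q$ using (4.5), and average over $\eta$. This gives
$$|E(Y)-E^*(Y)|\le20\,mH/T+60\,m\sqrt{H|D|Y}.\tag{4.6}$$

*The choice of $T$.* Take $T=\max\{1,\frac1{16}(H/Y)^{1/3}\}$. Then $\sqrt T\le1+\frac14(H/Y)^{1/6}$ and $1/T\le16(Y/H)^{1/3}$. Adding (4.4) and (4.6), we obtain
$$|E(Y)|\le(805+320)\,mH^{2/3}Y^{1/3}+(1860+16560+60+1748\log m)\,m^{3/2}\sqrt{H|D|Y}.$$
This implies Theorem 2. ∎

### Proof of Corollary 4

Here implied constants may depend on the fixed parameters. By (1.1) and Theorem 1,
$$\sum_{4\mid c\ge x}T_m(d,d';c)\sinh\big(4\pi m\sqrt{|D|}/c\big)\ll x^{-17/50+\varepsilon}.$$
The function $1/\sinh(4\pi m\sqrt{|D|}/c)$ is increasing in $c$ and is $O(c)$. Partial summation over dyadic intervals gives the first bound. A second partial summation gives
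$$\sum_{4\mid c\le x}\frac{T_m(d,d';c)}{\sqrt c}\ll x^{4/25+\varepsilon}.$$
By Kohnen's identity (see [GS, §2]), the left side equals
$$\sqrt2\sum_{n\mid m}\Big(\frac dn\Big)n^{-1/2}\sum_{4\mid c\le x/n}\frac{S^+_{1/2}(d',m^2d/n^2,c)}c.$$
Induction on $m$ gives the second bound for $(n_1,n_2)=(d',m^2d)$. Every pair of discriminants of opposite sign has this form. ∎
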